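\documentclass[10pt,leqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\swapnumbers
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{fact}[subsection]{Fact}
\newtheorem{obsv}[subsection]{Observation}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Match}{\mathbb{M}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
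\newcommand{\Q}{\mathcal{Q}}
\renewcommand{\P}{\mathcal{P}}

\title[Hopf operad actions by linear lifting]
{Hopf operad actions on the bar complex\\ by linear lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fresse's theorem that the bar complex of an
E-infinity algebra is, functorially, a Hopf algebra over any Reedy
cofibrant unital Hopf operad, and of the uniqueness properties of this
structure. The action is built by induction on the number of variables.
At each stage, compatibility with the coproduct is a linear condition.
The operations that satisfy it form an ordinary dg-operad, and the next
stage of the action is a section of an acyclic fibration of dg-operads.
As a consequence, the Hopf operad only has to be cofibrant as a dg-operad.
\end{abstract}

\maketitle

\section*{Introduction}

The shuffle product and the deconcatenation coproduct turn the bar complex
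$B(A)$ of a commutative dg-algebra into a commutative Hopf algebra. In the
memoir~\cite{Memoir}, Fresse extended this structure to $E_\infty$-algebras.
The purpose of this article is to give a short proof of his theorem.

We work over a field $\F$. Let $\K$ be the chain operad of Stasheff's
associahedra and let $\C$ be the commutative operad, both without operations
of arity $0$. An \emph{$E_\infty$-operad} is a dg-operad $\E$, with
$\E(0)=0$, together with a quasi-isomorphism $\E\to\C$. We fix a morphism
$\K\to\E$, so that every $\E$-algebra $A$ has a bar complex
$B(A)=(T^c(\Sigma A),\partial)$. We call $\E$ \emph{$\Sigma_*$-projective}
if each $\E(n)$ is degreewise projective over $\F[\Sigma_n]$. This is the
case when $\E$ is $\Sigma_*$-cofibrant.

A \emph{Hopf operad} $\Q$ is an operad in non-negatively graded
dg-coalgebras. It is \emph{unital} if $\Q(0)$ is spanned by a group-like
element $*$, and \emph{connected} if moreover $\Q(1)=\F$. A \emph{Hopf
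$\Q$-algebra} is a $\Q$-algebra in dg-coalgebras.

\subsection*{The results}
The main theorem of the memoir, in the precise form
of~\cite[\S4.1]{Memoir}, is contained in the following statement.

\begin{mainthm}\label{thm:main}
Let $\E$ be an $E_\infty$-operad and let $\Q$ be a unital Hopf operad.
\begin{enumerate}
\item If $\Q$ is Reedy cofibrant, then $B(A)$ has a Hopf $\Q$-algebra
structure, functorial in the $\E$-algebra $A$, in which $*$ acts as the
empty word.
\item Assume that $\Q$ is connected, and that $\E$ is $\Sigma_*$-projective
or $\F$ is infinite. For any functorial Hopf $\Q$-algebra structure on $B(A)$
in which $*$ acts as the empty word, and any commutative algebra $A$, an
element $q\in\Q(r)$ acts on $B(A)$ as $\epsilon(q)$ times the $r$-fold
shuffle product.
\end{enumerate}
\end{mainthm}

Let $\P$ be an operad under $\K$ with $\P(0)=0$. The bar complex of
$\P$-algebras is represented by a coalgebra $B_\P$ in right $\P$-modules, the
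\emph{bar module}. An action on $B_\P$ gives an action on every $B(A)$ by
universal formulas. We deduce assertion~(a) from a lifting theorem for such
actions.

\begin{mainthm}\label{thm:lifting}
Let $\P\to\P'$ be a surjective quasi-isomorphism of operads under $\K$, with
$\P(0)=0$, and let $\pi:B_\P\to B_{\P'}$ be the induced map. Let
$j:\Q_0\to\Q$ be a morphism of unital Hopf operads which is a Reedy
cofibration or, more generally, a linear cofibration in the sense
of~\ref{par:reedy}.

Suppose given a Hopf action of $\Q$ on $B_{\P'}$ and a Hopf action of $\Q_0$
on $B_\P$ such that $\pi$ is a morphism of $\Q_0$-algebras. Then the action
of $\Q_0$ extends to a Hopf action of $\Q$ on $B_\P$ such that $\pi$ is a
morphism of $\Q$-algebras.
\end{mainthm}

The notion of a linear cofibration only involves the underlying dg-operads.
Thus assertion~(a) of theorem~\ref{thm:main} holds without any condition on
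the way the coproduct of $\Q$ interacts with a cell decomposition.

The homotopy uniqueness theorem of~\cite[\S4.1]{Memoir} also follows.

\begin{mainthm}\label{thm:homotopy}
Let $\E$ be an $E_\infty$-operad and let $\Q$ be a connected unital Hopf
operad. Any two Hopf actions of $\Q$ on $B_\E$ are left homotopic. More
precisely, for every cylinder object
$\Q\sqcup\Q\rightarrowtail\Q'\xrightarrow{\sim}\Q$, they extend to a Hopf
action of $\Q'$.
\end{mainthm}

\subsection*{Sketch of the argument}
An action is a Hopf action when
\[
\Delta\, q(b_1,\dots,b_r)=\sum\pm\,
q'(b'_1,\dots,b'_r)\otimes q''(b''_1,\dots,b''_r).
\]
This equation is quadratic in the action. Suppose however that the action is
known on expressions in fewer than $n$ variables, and consider the equation
in $n$ variables. The two terms in which one tensor factor receives all the
variables cancel against the left-hand side. All the other terms on the right
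are known. What remains is linear in the pair $(q,f)$, where $f$ is the
operation to be assigned to $q$.

The solutions $(q,f)$ form a dg-operad $\G$ over $\Q$. The map $\G\to\Q$ is
onto because the tensor coalgebra is cofree. Its kernel consists of
operations with primitive values, and is a product of shifted copies of the
acyclic complex $\ker(\P(n)\to\P'(n))$. Hence $\G\to\Q$ has a section, and
this section is the action in $n$ variables.

\subsection*{Earlier work}
Kadeishvili~\cite{Kadeishvili} defined $\smile_i$-products on the bar
complex. Fresse~\cite{Note} gave explicit formulas, in characteristic $2$,
for a Hopf action of the Barratt--Eccles operad on the bar complex of
algebras over the surjection operad. In~\cite{Bar} he treated arbitrary
$E_\infty$-operads, leaving the coproduct aside. We take from that article
the bar module and the idea of lifting the shuffle product.

The proof in~\cite{Memoir} takes place in the category of Hopf operads. It
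constructs internal hom-objects of coalgebras and a universal Hopf operad of
bar operations, and establishes fibration properties of this operad through a
theory of coextensions of quasi-cofree coalgebras. The last section of the
memoir unwinds the result into recursive formulas along the cells of $\Q$. We
need none of these constructions, and we do not reprove the auxiliary
theorems about them. Of the Reedy model structure we only use the definition
of a cofibration.

Several of our ingredients are borrowed. The filtration by the number of
variables and the matching computation in claim~\ref{claim:acyclic} have
counterparts in~\cite[\S4.5]{Memoir}. The degree argument for uniqueness is
that of~\cite[\S4.6]{Memoir}. The operad $\G$ is a variant of the
endomorphism operad of a morphism, used to transfer algebra structures
in~\cite{BergerMoerdijk,Rezk}. The polarization argument in
lemma~\ref{lemm:natural} is classical; compare~\cite[\S2.3]{Modules}. The new
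step is to let $\G$ depend on the part of the action already constructed,
which replaces a lifting problem of Hopf operads by a sequence of lifting
problems of dg-operads.

\subsection*{Organization}
Section~\ref{sec:framework} sets up the framework. In
section~\ref{sec:construction} we prove theorem~\ref{thm:lifting} and the
existence assertion of theorem~\ref{thm:main}.
Section~\ref{sec:uniqueness} deals with uniqueness.

\section{The operadic framework}\label{sec:framework}

In this section we recall the definition of Reedy cofibrations and check that
they keep their lifting property when coproducts are forgotten. Then we
review the bar module and its truncations.

\subsection{Conventions}
Our dg-modules are $\Z$-graded, with a differential of degree $-1$.
Coalgebras are coassociative and counital. A dg-operad $\G$ is \emph{unital}
if $\G(0)=\F*$, and morphisms of unital operads preserve $*$. Let $\C_+$ be
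the unital commutative operad. Every unital operad has a natural augmentation
\[
\epsilon:\G\to\C_+,\qquad\epsilon(g)=g(*,\dots,*).
\]
For a unital Hopf operad this augmentation is the counit, because composition
preserves counits.

The definition of a Reedy cofibration rests on the following theorem.

\begin{fact}[Getzler--Goerss~\cite{GetzlerGoerss}]\label{fact:GG}
The non-negatively graded dg-coalgebras over $\F$ form a model category, with
all small limits, whose cofibrations are the injections and whose weak
equivalences are the quasi-isomorphisms. The forgetful functor to
non-negatively graded dg-modules has a right adjoint $\Gamma$.
\end{fact}

\subsection{Reedy cofibrations and linear cofibrations}\label{par:reedy}
Let $\G$ be a unital operad. For $S\subset\{1,\dots,r\}$ put
$\G(S)=\G(|S|)$, with inputs labelled by $S$. For $T\subset S$, substituting
$*$ in the inputs of $S\setminus T$ defines a restriction map
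$\G(S)\to\G(T)$. The \emph{matching maps} of a morphism $\rho:\G\to\HH$ are
the maps
\[
\G(r)\to\Match\G(r)\times_{\Match\HH(r)}\HH(r),
\qquad\text{where}\quad
\Match\G(r)=\lim_{S\subsetneq\{1,\dots,r\}}\G(S).
\]
The limits are formed in coalgebras for Hopf operads, and in dg-modules for
dg-operads. For $r=0$ the matching map is the identity of $\F$.

As in~\cite[\S1.5]{Memoir}, a morphism of unital Hopf operads is an
\emph{acyclic Reedy fibration} if its components are quasi-isomorphisms and
its matching maps are fibrations of coalgebras. A \emph{Reedy cofibration} is
a morphism with the left lifting property with respect to these. The operad
$\Q$ is \emph{Reedy cofibrant} if $\mathcal{I}\to\Q$ is a Reedy cofibration,
where $\mathcal{I}$ is the initial unital operad, spanned by $*$ and $\id$.

We call a morphism of unital dg-operads a \emph{linear acyclic fibration} if
its components and its matching maps are surjective quasi-isomorphisms. A
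\emph{linear cofibration} is a morphism with the left lifting property, in
unital dg-operads, with respect to linear acyclic fibrations.

\begin{lemm}\label{lemm:forget}
The forgetful functor from unital Hopf operads to unital dg-operads has a
right adjoint, and it takes Reedy cofibrations to linear cofibrations.
\end{lemm}

\begin{proof}
The counit defines a symmetric monoidal functor from non-negatively graded
coalgebras to dg-modules over $\F$. This functor has the right adjoint
\[
R(V)=\Gamma(V_{\geq0})\times_{\Gamma(\F)}\F,
\]
where $V_{\geq0}\subset V$ consists of the $0$-cycles and the elements of
positive degree. The right adjoint of a symmetric monoidal functor is lax
symmetric monoidal, and the adjunction passes to operads~\cite{Kelly}. A
unital dg-operad $\G$ is an operad in dg-modules over $\F$ through
$\epsilon$, and $R(\F)=\F$ since $\F$ is terminal. Hence $R\G$ is a unital
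Hopf operad, and $\G\mapsto R\G$ is the required adjoint.

Over a field, a surjective quasi-isomorphism $v$ has the right lifting
property with respect to all injections of dg-modules. By adjunction and
fact~\ref{fact:GG}, the map $R(v)$ is then an acyclic fibration of
coalgebras. The limits that define the matching maps for $r\geq1$ are
connected, so they are the same in dg-modules and in dg-modules over $\F$,
and $R$ preserves them. Thus the matching maps of $R(\rho)$ are the images
under $R$ of those of $\rho$. It follows that $R$ takes linear acyclic
fibrations to acyclic Reedy fibrations, and we conclude by adjunction.
\end{proof}

\subsection{The bar module}\label{par:modules}
Let $\P$ be an operad under $\K$ with $\P(0)=0$. We use the following
elementary properties of the category $\Mod_\P$ of right $\P$-modules
(see~\cite{Modules}).
\begin{enumerate}
\item The category $\Mod_\P$ is symmetric monoidal, with
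\[
(M\otimes N)(n)=\bigoplus_{i+k=n}
\mathrm{Ind}_{\Sigma_i\times\Sigma_k}^{\Sigma_n}M(i)\otimes N(k).
\]
The unit $\unit$ is $\F$ in arity $0$. The homogeneous $\P$-linear
equivariant maps form dg-modules $\Hom_\P(M,N)$.
\item The module $\P^{\otimes k}$ is free on the element
$\id\otimes\dots\otimes\id$ of arity $k$, so that
$\Hom_\P(\P^{\otimes k},M)=M(k)$.
\item For a $\P$-algebra $A$, the functor $M\mapsto M\circ_\P A$ is a
symmetric monoidal dg-functor, natural in $A$, which takes $\P$ to $A$.
\end{enumerate}
The operad $\P$ is a $\P$-algebra in $\Mod_\P$, and so has a bar complex
\[
B_\P=\Bigl(\bigoplus_{k\geq0}(\Sigma\P)^{\otimes k},\partial\Bigr).
\]
This is a coalgebra in $\Mod_\P$ under deconcatenation, and
$B_\P\circ_\P A=B(A)$ by~(c). The bar differential $\partial$ strictly lowers
the length $k$. Since $\P(0)=0$, words of length $k$ have arity at least $k$.
In particular $B_\P(0)$ is spanned by the empty word $[\,]$. We write
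$\pr:B_\P\to\Sigma\P$ for the projection onto words of length one. For a
morphism $\P\to\P'$, we regard $B_{\P'}$ as a right $\P$-module by
restriction.

\subsection{Hopf actions}\label{par:actions}
Let $\Q$ be a unital Hopf operad. A $\Q$-algebra structure on $X\in\Mod_\P$
is an operad morphism $q\mapsto q_X$ from $\Q$ to the operad
$\End_X(r)=\Hom_\P(X^{\otimes r},X)$. The operad $\Q$ acts on a tensor
product of $\Q$-algebras through its coproduct, and on $\unit$ through its
counit.

When $X$ is a coalgebra, we speak of a \emph{Hopf action} if the maps
$\Q(r)\otimes X^{\otimes r}\to X$ are coalgebra morphisms. Equivalently,
$\Delta:X\to X\otimes X$ and $\epsilon:X\to\unit$ are morphisms of
$\Q$-algebras.

In a Hopf action on $B_\P$ we have $\epsilon(*)=1$, so $*$ acts as $[\,]$. By
\ref{par:modules}(c), such an action gives a functorial Hopf $\Q$-algebra
structure on $B(A)$ in which $*$ acts as the empty word. These are the
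structures given by operations of $\P$, which the memoir encodes by morphisms
from $\Q$ to its operad of universal bar operations.

\subsection{Truncations}\label{par:truncations}
Since $\P(0)=0$, the components of arity $>n$ of a right module $M$ form a
submodule. Let $\tau_nM$ be the quotient. The modules that vanish in arity
$>n$ form a symmetric monoidal category $\Mod_\P^n$ for the product
$\tau_n(M\otimes N)$, and $\tau_n:\Mod_\P\to\Mod_\P^n$ is a symmetric
monoidal dg-functor. Hence $\tau_nB_\P$ is a coalgebra in $\Mod_\P^n$, and
Hopf actions pass to truncations.

For $N\in\Mod_\P^n$ we have $\Hom_\P(\tau_nM,N)=\Hom_\P(M,N)$. In particular,
a $\Q$-algebra in $\Mod_\P^{n-1}$ is also a $\Q$-algebra in $\Mod_\P^n$.

\begin{obsv}\label{obsv:cofree}
Forget all differentials, and let $D$ be a graded coalgebra in $\Mod_\P^n$.
Then $F\mapsto\pr\,F$ is a bijection from the coalgebra maps
$D\to\tau_nB_\P$ to the module maps $D\to\tau_n\Sigma\P$ of degree $0$. The
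same holds with $B_{\P'}$ and $\Sigma\P'$ as targets, for any
$\P\to\P'$ with $\P'(0)=0$.
\end{obsv}

\begin{proof}
If $\pr\,F=\theta$, then the component of length $k$ of $F$ is
$\theta^{\otimes k}\Delta^{(k)}$, where $\Delta^{(k)}:D\to D^{\otimes k}$ is
the iterated coproduct and $\Delta^{(0)}=\epsilon$. Conversely, for any
$\theta$ these components vanish for $k>n$, and their sum is a coalgebra map
by coassociativity.
\end{proof}

The first sentence of this proof applies to any tensor coalgebra. Thus a
coalgebra map to $B_\P$ or to $B(A)$ is also determined by its composite with
$\pr$.

\section{Construction of Hopf operad actions}\label{sec:construction}

We keep the notation and the assumptions of theorem~\ref{thm:lifting}. By
lemma~\ref{lemm:forget}, the morphism $j$ is a linear cofibration in all
cases. The kernel $J$ of $\P\to\P'$ is acyclic in each arity.

Call a Hopf action of $\Q$ on $\tau_nB_\P$ \emph{admissible} if it extends
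the given action of $\Q_0$ and makes $\pi:\tau_nB_\P\to\tau_nB_{\P'}$ a
morphism of $\Q$-algebras. The goal of this section is the following
statement.

\begin{prop}\label{prop:step}
For $n\geq1$, every admissible action on $\tau_{n-1}B_\P$ is the truncation
of an admissible action on $\tau_nB_\P$.
\end{prop}

We define an operad $\G$ over $\Q$, we check that its sections solve the
problem, and we prove that $\G\to\Q$ is a linear acyclic fibration.

\subsection{The operad of compatible pairs}
All tensor products are now formed in $\Mod_\P^n$. Put
\[
X=\tau_nB_\P,\qquad Y=\tau_{n-1}B_\P,\qquad X'=\tau_nB_{\P'},
\]
and let $p:X\to Y$ be the projection. The modules $Y$ and $X'$ are
$\Q$-algebras, hence so is $Z=(Y\otimes Y)\times X'$. Note that $Y\otimes Y$
has a component in arity $n$, on which the action of $\Q$ is already defined.
We consider the morphisms
\[
\delta=(p\otimes p)\Delta:X\to Y\otimes Y
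\qquad\text{and}\qquad g=(\delta,\pi):X\to Z,
\]
and we set
\[
\G(r)=\bigl\{(q,f)\in\Q(r)\times\End_X(r)\ :\
g\,f=q_Z\,g^{\otimes r}\bigr\}.
\]
This is a fibre product of dg-modules over $\Hom_\P(X^{\otimes r},Z)$. The
defining relation is preserved by permutations and by composition, and holds
for the identity. Hence $\G$ is a dg-suboperad of $\Q\times\End_X$.

Let $\rho:\G\to\Q$ be the first projection. An operad section of $\rho$ is
the same as a $\Q$-algebra structure on $X$ for which $\delta$ and $\pi$ are
morphisms of $\Q$-algebras.

\begin{claim}\label{claim:section}
A section of $\rho$ defines a Hopf action on $X$ for which $p$ and $\pi$ are
morphisms of $\Q$-algebras.
\end{claim}

\begin{proof}
The counit $\epsilon_Y$ is a morphism of $\Q$-algebras. Hence so are
$p=(\id\otimes\epsilon_Y)\delta$ and $\epsilon_X=\epsilon_Yp$, and therefore
so are the three maps
\[
p\otimes p:X\otimes X\to Y\otimes Y,\qquad
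\id\otimes\epsilon_X,\ \epsilon_X\otimes\id:X\otimes X\to X.
\]
These maps are jointly injective. Indeed, $X\otimes X$ is the sum of the
components induced from $X(i)\otimes X(k)$, for $i+k\leq n$. The first map is
the projection onto the components with $i,k<n$. In arity $n$, the other two
are the projections onto the remaining components $(n,0)$ and $(0,n)$.

The composites of the three maps with $\Delta$ are $\delta$, $\id$ and $\id$,
which are morphisms of $\Q$-algebras. By joint injectivity, $\Delta$ is a
morphism of $\Q$-algebras too.
\end{proof}

\begin{claim}\label{claim:onto}
The map $\rho:\G(r)\to\Q(r)$ is surjective for every $r\geq0$.
\end{claim}

\begin{proof}
Differentials play no role in this claim, and we forget them. Consider the
coalgebra $D=\Q(r)\otimes X^{\otimes r}$ and the maps $\alpha:D\to Y$ and
$\beta:D\to X'$ given by
\[
\alpha(q\otimes x)=q_Y\,p^{\otimes r}(x),\qquad
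\beta(q\otimes x)=q_{X'}\,\pi^{\otimes r}(x).
\]
Since the actions on $Y$ and $X'$ are Hopf actions, $\tau_{n-1}\alpha$ and
$\beta$ are coalgebra maps. By admissibility, $\alpha$ and $\beta$ agree in
$\tau_{n-1}B_{\P'}$. Hence $(\pr\,\alpha,\pr\,\beta)$ takes values in the
target of the map
\[
\tau_n\Sigma\P\to
\tau_{n-1}\Sigma\P\times_{\tau_{n-1}\Sigma\P'}\tau_n\Sigma\P'.
\]
This map is surjective: it is bijective in arity $<n$, and is
$\Sigma\P(n)\to\Sigma\P'(n)$ in arity $n$. The graded module $D$ is a direct
sum of shifts of modules $\tau_n(\P^{\otimes k})$. By~\ref{par:modules}(b),
we can therefore lift $(\pr\,\alpha,\pr\,\beta)$ to a module map
$\theta:D\to\tau_n\Sigma\P$.

Let $F:D\to X$ be the coalgebra map with $\pr\,F=\theta$. The uniqueness part
of observation~\ref{obsv:cofree}, applied in $\Mod_\P^{n-1}$ and in
$\Mod_\P^n$, gives $pF=\alpha$ and $\pi F=\beta$. Consequently
\[
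\delta F=(p\otimes p)(F\otimes F)\Delta_D=(\alpha\otimes\alpha)\Delta_D.
\]
By the definition of the action on a tensor product, the last map sends
$q\otimes x$ to $q_{Y\otimes Y}\,\delta^{\otimes r}(x)$. Hence
$(q,F(q\otimes-))\in\G(r)$ for every $q\in\Q(r)$.
\end{proof}

\begin{claim}\label{claim:acyclic}
The operad $\G$ is unital, and $\rho$ is a linear acyclic fibration.
\end{claim}

\begin{proof}
We first determine $L=\ker g$. If $\delta x=0$, then
$px=(\id\otimes\epsilon_Y)\delta x=0$, so $x$ lies in arity $n$. In that
arity $\delta$ is the reduced deconcatenation, whose kernel consists of the
words of length one. Adding the condition $\pi x=0$, we find that $L$ is the
complex $\Sigma J(n)$, placed in arity $n$.

The kernel of $\rho:\G(r)\to\Q(r)$ is $N(r)=\Hom_\P(X^{\otimes r},L)$. As a
graded module, $X^{\otimes r}$ is the sum of the truncations of
\[
(\Sigma\P)^{\otimes m_1}\otimes\dots\otimes(\Sigma\P)^{\otimes m_r},
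\]
for $m\in\N^r$ with $|m|=m_1+\dots+m_r\leq n$. By~\ref{par:modules}(b), a map
to $L$ vanishes on the summands with $|m|<n$, and
\begin{equation}\label{eq:kernel}
N(r)=\prod_{m\in\N^r,\ |m|=n}\Sigma^{1-n}J(n).
\end{equation}
The bar differential of $X^{\otimes r}$ takes values in the summands with
$|m|<n$, so it does not contribute to the differential of $N(r)$. Thus
\eqref{eq:kernel} is an isomorphism of complexes, and $N(r)$ is acyclic. With
claim~\ref{claim:onto}, this shows that the components of $\rho$ are
surjective quasi-isomorphisms.

Since $n\geq1$, we have $N(0)=0$. Hence $\G$ is unital, with distinguished
element $(*,[\,])$. The restriction $N(r)\to N(S)$ is given by the insertion
of empty words, so it is the projection of~\eqref{eq:kernel} onto the factors
whose index $m$ is supported in $S$. Therefore $\Match N(r)$ is the product
of the factors such that $m_i=0$ for some $i$, and $N(r)\to\Match N(r)$ is
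the projection. This map is surjective with acyclic kernel.

Finally, limits commute with kernels, so we have a diagram with exact rows
\[
\xymatrix@C=6mm@R=6mm{
0\ar[r]&N(r)\ar[r]\ar[d]&\G(r)\ar[r]\ar[d]&\Q(r)\ar[r]\ar@{=}[d]&0\\
0\ar[r]&\Match N(r)\ar[r]&\Match\G(r)\times_{\Match\Q(r)}\Q(r)\ar[r]
&\Q(r)\ar[r]&0.}
\]
The left vertical map is a surjective quasi-isomorphism, hence so is the
middle one.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:step}]
The given action of $\Q_0$ on $X$ makes $\Delta$, $p$ and $\pi$ morphisms of
$\Q_0$-algebras. As $j$ preserves coproducts, $g$ is then a morphism of
$\Q_0$-algebras, and $q\mapsto(j(q),q_X)$ defines a morphism of unital
operads $\Q_0\to\G$. By claim~\ref{claim:acyclic}, the square
\[
\xymatrix@R=7mm{\Q_0\ar[r]\ar[d]_{j}&\G\ar[d]^{\rho}\\
\Q\ar@{=}[r]\ar@{-->}[ur]&\Q}
\]
has a lift. By claim~\ref{claim:section}, this lift is an admissible action
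on $X$ whose truncation is the action on $Y$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:lifting}]
The only Hopf action on $\tau_0B_\P=\unit$ is the action through the counit,
and it is admissible. Proposition~\ref{prop:step} gives admissible actions on
all the modules $\tau_nB_\P$, each of which is the truncation of the next. We
define the action on $B_\P$ in arity $n$ to be the action on $\tau_nB_\P$.
Each of the required identities involves finitely many arities, so it can be
checked in a truncation, where it holds.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}(a)]
The quasi-isomorphism $\E\to\C$ is surjective, because $\C(n)=\F$ for
$n\geq1$. The composite $\K\to\E\to\C$ kills the generators $\mu_k$ with
$k\geq3$, which have positive degree. Hence the shuffle product makes $B_\C$
a commutative Hopf algebra in $\Mod_\C$. Through $\epsilon:\Q\to\C_+$ we get
a Hopf action of $\Q$ on $B_\C$, which we call the \emph{shuffle action}.

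Apply theorem~\ref{thm:lifting} to $\E\to\C$ and to $\mathcal{I}\to\Q$, where
$*\in\mathcal{I}(0)$ acts as the empty word. We obtain a Hopf action of $\Q$
on $B_\E$. By~\ref{par:actions}, it induces the required functorial structure
on $B(A)$.
\end{proof}

\section{Uniqueness properties}\label{sec:uniqueness}

In this section the unital Hopf operad $\Q$ is connected. Both uniqueness
statements come from a comparison with the shuffle action. We first reduce
this comparison to the vanishing of certain components, which we then obtain
from a count of degrees.

\subsection{The components of an action}\label{par:components}
Consider a Hopf action on $B=B(A)$ or $B=B_\E$ in which $*$ acts as $[\,]$.
For $q\in\Q(r)$ and $m\in\N^r$, let $\theta_m(q)$ be the restriction of
$\pr\,q_B$ to the tensors of words of lengths $m_1,\dots,m_r$. Since
$\Q(0)=\F$ and $\Q(1)=\F$, we have $q(*,\dots,*)=\epsilon(q)\,*$ and
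$q(*,\dots,\id,\dots,*)=\epsilon(q)\,\id$. Hence
\[
q_B([\,],\dots,[\,])=\epsilon(q)[\,]
\qquad\text{and}\qquad
q_B([\,],\dots,b,\dots,[\,])=\epsilon(q)\,b.
\]
The components with $|m|\leq1$ are therefore those of $\epsilon(q)$ times the
shuffle product. The components of the shuffle product with $|m|\geq2$ are
zero. A coalgebra map to a tensor coalgebra is determined by its composite
with $\pr$, so it remains to examine the $\theta_m(q)$ with $|m|\geq2$.

\begin{proof}[Proof of theorem~\ref{thm:homotopy}]
Consider a Hopf action of $\Q$ on $B_\E$. By~\ref{par:modules}(b), the
composite of $\theta_m(q)$ with $\Sigma\E\to\Sigma\C$ is an element of degree
$|q|\geq0$ in $\Sigma^{1-|m|}\C(|m|)$. It vanishes for $|m|\geq2$. By
\ref{par:components}, the two coalgebra maps
$\Q(r)\otimes B_\E^{\otimes r}\to B_\C$ given by $\pi\,q_{B_\E}$ and by
$q_{B_\C}\pi^{\otimes r}$ agree, where $B_\C$ carries the shuffle action.
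Thus $\pi:B_\E\to B_\C$ is a morphism of $\Q$-algebras.

By lemma~\ref{lemm:forget}, the coproduct $\Q\sqcup\Q$ of unital Hopf operads
is also the coproduct of unital dg-operads. Two Hopf actions therefore define
a morphism $\Q\sqcup\Q\to\End_{B_\E}$. The elements of $\Q\sqcup\Q$ whose
action commutes with $\Delta$, $\epsilon$ and $\pi$ form a suboperad. It
contains both copies of $\Q$, so it is the whole operad. We can now apply
theorem~\ref{thm:lifting} to $\Q\sqcup\Q\rightarrowtail\Q'$ and to the
shuffle action of $\Q'$ on $B_\C$.
\end{proof}

Assertion~(b) of theorem~\ref{thm:main} concerns arbitrary functorial
structures, which are not assumed to come from the bar module. For these, the
count of degrees takes the following form.

\begin{lemm}\label{lemm:natural}
Assume that $\E$ is $\Sigma_*$-projective or that $\F$ is infinite. Let
$\theta:A^{\otimes n}\to A$, with $n\geq1$, be a linear map of positive degree
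which is natural in the $\E$-algebra $A$. Then $\theta$ vanishes on
commutative algebras.
\end{lemm}

\begin{proof}
Let $a_1,\dots,a_n$ be homogeneous elements of a commutative algebra $A$. Let
$V_i$ be the dg-module with basis $x_i,dx_i$, where $|x_i|=|a_i|$. Consider
the element $t=\theta(x_1,\dots,x_n)$ of the free algebra
\[
\E(V_1\oplus\dots\oplus V_n)=\bigoplus_{w\in\N^n}(M_w)_{H_w},
\]
where $M_w=\E(|w|)\otimes V_1^{\otimes w_1}\otimes\dots\otimes
V_n^{\otimes w_n}$ and $H_w=\Sigma_{w_1}\times\dots\times\Sigma_{w_n}$. We
show that the component $t_w$ is zero for $w\neq(1,\dots,1)$.

If $\F$ is infinite, we apply the substitutions $x_i\mapsto\lambda_ix_i$.
Naturality and linearity give
$\lambda_1^{w_1}\cdots\lambda_n^{w_n}t_w=\lambda_1\cdots\lambda_nt_w$ for all
scalars $\lambda_i$, and the assertion follows.

If $\E$ is $\Sigma_*$-projective, we apply the substitution
$x_i\mapsto y_{i1}+\dots+y_{iw_i}$, with values in the free algebra on copies
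$V_{i1},\dots,V_{iw_i}$ of each $V_i$. The component of this algebra of
weight one in every $V_{ik}$ is $M_w$, and the image of $t$ in that component
is the norm $\sum_{h\in H_w}h\,t_w$. On the other hand, by naturality and
linearity, the image of $t$ is
\[
\sum_{k_1,\dots,k_n}\theta(y_{1k_1},\dots,y_{nk_n}).
\]
This sum is empty if some $w_i$ is zero. Otherwise $|w|>n$, while each term
lies in a subalgebra generated by $n$ of the $V_{ik}$. In both cases the norm
of $t_w$ vanishes. The $H_w$-module $M_w$ is projective, so the norm
$(M_w)_{H_w}\to M_w$ is injective, and $t_w=0$.

The element $\theta(a_1,\dots,a_n)$ is the image of $t$ under the morphism
$x_i\mapsto a_i$, which factors through the free commutative algebra. There
$t$ lands in $V_1\otimes\dots\otimes V_n$, which is zero in degrees
$>|a_1|+\dots+|a_n|$. Since $\theta$ has positive degree, we get
$\theta(a_1,\dots,a_n)=0$.
\end{proof}

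The lemma needs its hypothesis. For $\E=\C$ and $\F=\F_2$, the map equal to
$a\mapsto a^2$ in degree $1$ and to zero in the other degrees is linear,
natural and of degree $1$.

\begin{proof}[Proof of theorem~\ref{thm:main}(b)]
The component $\theta_m(q):(\Sigma A)^{\otimes|m|}\to\Sigma A$ is natural in
$A$ and has degree $|q|\geq0$. After desuspension it is a natural map
$A^{\otimes|m|}\to A$ of degree $|q|+|m|-1$, which is positive for
$|m|\geq2$. By lemma~\ref{lemm:natural}, these components vanish when $A$ is
commutative. By~\ref{par:components}, the element $q$ then acts on $B(A)$ as
$\epsilon(q)$ times the shuffle product.
\end{proof}

\end{document}
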